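\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Assh}{Assh}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\R}{\widehat R}

\begin{document}

\centerline{\Large\bf ATTACHED PRIMES AND ANNIHILATORS OF THE}
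\medskip
\centerline{\Large\bf LOCAL COHOMOLOGY OF A SINGLE MODULE}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\footnote{{\it Key words and phrases:} attached primes, annihilators of local cohomology, shifted localization principle, Cohen-Macaulay formal fibers.\hfill\break {\it 2020 Subject Classification:} 13D45, 13H10, 13E05.}.
Let $(R,\m)$ be a Noetherian local ring. Nhan and Quy showed that the attached primes of $H^i_\m(M)$ are compatible with localization, or with completion, for all finitely generated $M$ and all $i$ exactly when $R$ is universally catenary with Cohen-Macaulay formal fibers. We prove a sharper theorem for one fixed module $M$ over an arbitrary $R$. The two compatibilities, and their analogues for annihilators, all fail for the first time in the same degree $s(M)$, for which we give a formula. This degree is infinite if and only if $R/\Ann_RM$ is universally catenary with Cohen-Macaulay formal fibers. Thus it suffices to test $M=R$ in the theorem of Nhan and Quy. It also follows that, over a quotient of a Cohen-Macaulay local ring, the annihilator of $H^i_\m(M)$ commutes with localization and completion. This answers a question of Hang and Nhan, who proved it up to radical.

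\section{Introduction}

In what follows $(R,\m)$ denotes a Noetherian local ring with completion $\R$, and $M$ is a nonzero finitely generated $R$-module of dimension $d$. We put $\fa_i(M)=\Ann_RH^i_\m(M)$. Associated primes and annihilators of finitely generated modules pass to $R_\p$ and to $\R$ by simple rules. For the Artinian module $H^i_\m(M)$, the substitute for the localization at $\p$ is the $R_\p$-module
$$H^i(M;\p):=H^{i-\dim(R/\p)}_{\p R_\p}(M_\p),$$
and the corresponding rules would read
\begin{align}
\Att_{R_\p}H^i(M;\p)&=\{\q R_\p\mid \q\in\Att_RH^i_\m(M),\ \q\subseteq\p\}\quad\text{for all }\p\in\Spec R,\label{1}\\
\Att_{\R}H^i_\m(M)&=\bigcup_{\p\in\Att_RH^i_\m(M)}\Ass_{\R}(\R/\p\R),\label{2}\\
\Ann_{R_\p}H^i(M;\p)&=\fa_i(M)R_\p\quad\text{for all }\p\in\Spec R,\label{3}\\
\Ann_{\R}H^i_\m(M)&=\fa_i(M)\R.\label{4}
\end{align}
Each of them can fail. R. Y. Sharp \cite[Theorem 3.7]{Sh} established \eqref{1}, the shifted localization principle, over quotients of Gorenstein local rings. L. T. Nhan and P. H. Quy \cite[Theorem 1.1]{NQ} proved that each of \eqref{1} and \eqref{2}, required for \emph{all} $M$ and \emph{all} $i$, holds precisely when $R$ is universally catenary with Cohen-Macaulay formal fibers. By T. Kawasaki \cite[Corollary 1.2]{Kaw}, these rings are the quotients of Cohen-Macaulay local rings. N. T. A. Hang and L. T. Nhan \cite[Theorem 1.3]{HN} obtained the same characterization from \eqref{3} and \eqref{4} taken up to radical. They proved the exact equalities over quotients of Gorenstein local rings, and asked about quotients of Cohen-Macaulay local rings \cite[Section 3]{HN}.

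These characterizations do not tell us when the relations hold for a given module, nor in which degrees they break down. To answer this, set
$$e(\p)=\min\{j\mid \Ann_RH^j_\m(R/\p)=\p\}\qquad\text{for }\p\in\Spec R.$$
Then $e(\p)\le\dim(R/\p)$, and we call $\p$ {\it defective} if the inequality is strict. This happens exactly when $\R/\p\R$ is not equidimensional or the formal fiber at $\p$ is not Cohen-Macaulay (Lemma \ref{L:e}). With the convention $\inf\emptyset=\infty$, define
$$s(M)=\inf\{\depth M_\p+e(\p)\mid \p\in\Supp_RM,\ \p\text{ is defective}\}.$$
Our main result says that $s(M)$ is the first degree of failure of each of the four relations.

\begin{theorem}\label{T:intro}
Fix $M$ and an integer $n\ge0$. The conditions below are equivalent.
\begin{enumerate}[\rm (i)]
\item $n<s(M)$.
\item Relation \eqref{1} holds for all $i\le n$.
\item Relation \eqref{2} holds for all $i\le n$.
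\item Relation \eqref{3} holds for all $i\le n$.
\item Relation \eqref{4} holds for all $i\le n$.
\item $\depth M_\p+\dim(R/\p)\le i$ for all $i\le n$ and all $\p\in\Att_RH^i_\m(M)$.
\end{enumerate}
If $R/\Ann_RM$ is universally catenary with Cohen-Macaulay formal fibers, then $s(M)=\infty$. Otherwise $1\le s(M)\le d-1$.
\end{theorem}

Letting $M$ and $n$ vary, we recover the two characterizations quoted above and answer the question of Hang and Nhan affirmatively. Moreover, the single module $M=R$ decides whether $R$ is a quotient of a Cohen-Macaulay local ring, through the finitely many inequalities in (vi). In degrees below $s(M)$, relations \eqref{2} and \eqref{4} extend to all flat local homomorphisms with Cohen-Macaulay closed fiber (Theorem \ref{T:main}). We also determine, for each $k$, the rings over which the relations hold in the top $k+1$ degrees (Theorem \ref{T:top}). Example \ref{E} shows that $s(M)$ takes every value from $1$ to $d-1$.

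Some results on a fixed module were known. M. Brodmann and R. Y. Sharp \cite[Proposition 2.5]{BS1} proved that
\begin{equation}\label{5}
\{\p\in\Spec R\mid H^i(M;\p)\ne0\}=\{\p\in\Spec R\mid\p\supseteq\fa_i(M)\}
\end{equation}
if $R/\Ann_RM$ is universally catenary with Cohen-Macaulay formal fibers. Conversely, L. T. Nhan and T. N. An \cite{NA} showed that \eqref{5} for all $i<d$ forces $R/\Ann_RM$ to be universally catenary and $R/\p$ to be unmixed for $\p\in\Ass_RM$; see also \cite{CNN}. We get the full converse (Remark \ref{R}). N. T. Cuong and D. T. Cuong \cite[Theorems 1.2, 1.3]{CC} characterized the same condition on $R/\Ann_RM$ by the existence of a p-standard system of parameters of $M$, which involves the local cohomology of a chain of quotients of $M$. Recently T. D. M. Chau \cite[Theorem 1.1]{Ch} bounded the dimension of the defective primes of $\Supp_RM$ by $\dim(R/\fa_0(M)\cdots\fa_{d-1}(M))$. Lemma \ref{L:fail} refines this bound: the minimal ones among these primes are attached to the modules $H^i_\m(M)$ with $i<d$.

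As in \cite{BS1} and \cite{NQ}, we compare local cohomology along the flat maps $R_\p\to\R_\fP$. We do not need the splitting theorem on which \cite{NQ} and \cite{Ch} rely. Section 2 collects facts on duality and flat base change, and Section 3 contains the proofs of the theorems.

\section{Preliminaries}

For secondary representations and attached primes we refer to \cite{Mac} and \cite{BS}. We write $\Var(I)$ for the set of primes containing an ideal $I$, and $\Assh N$ for the set of associated primes of maximal dimension of a finitely generated module $N$. The ring $R/\p$ is {\it unmixed} if $\Ass(\R/\p\R)=\Assh(\R/\p\R)$; it is then catenary \cite[Theorem 31.6]{Mat}. Matlis duality over a local ring $B$ is denoted by $D_B$, and contractions of ideals are written as intersections.

We often use \cite[Theorem 23.2]{Mat}: if $S$ is a Noetherian $R$-algebra, $C$ is an $S$-module flat over $R$, and $N$ is an $R$-module, then
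\begin{equation}\label{6}
\Ass_S(N\otimes_RC)=\bigcup_{\p\in\Ass_RN}\Ass_S(C/\p C),
\end{equation}
and every member of $\Ass_S(C/\p C)$ lies over $\p$.

\begin{lemma}[{\cite{Mac}, \cite[7.3.2, 8.2.5, 10.2.20, 11.3.9]{BS}}]\label{L:att}
Let $A$ be an Artinian $R$-module and $N$ a finitely generated $R$-module.
\begin{enumerate}[\rm (i)]
\item The sets $\Att_RA$ and $\Var(\Ann_RA)$ have the same minimal elements, and $\Att_RA=\{\fP\cap R\mid\fP\in\Att_{\R}A\}$.
\item $\Att_RD_R(N)=\Ass_RN$ and $\Ann_RD_R(N)=\Ann_RN$.
\item $\Att_RH^d_\m(M)=\Assh M$, and each $\p\in\Ass_RM$ is attached to $H^{\dim(R/\p)}_\m(M)$.
\end{enumerate}
\end{lemma}

Put $K^i(M)=D_{\R}(H^i_\m(M))$. This is a finitely generated $\R$-module with
$$\Ass K^i(M)=\Att_{\R}H^i_\m(M),\qquad \Ann K^i(M)=\Ann_{\R}H^i_\m(M).$$

\begin{lemma}\label{L:dual}
Let $\fP\in\Spec\R$, $B=\R_\fP$ and $H=H^{i-\dim(\R/\fP)}_{\fP B}(\widehat M_\fP)$. Then $H\cong D_B(K^i(M)_\fP)$. Hence $\fP\in\Supp K^i(M)$ if and only if $H\ne0$, and $\fP\in\Ass K^i(M)$ if and only if $H\neq\fP H$. In particular, $\dim(\R/\fP)\le i$ for all $\fP\in\Supp K^i(M)$.
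\end{lemma}

\begin{proof}
Write $\R$ as a quotient of a complete regular local ring $V$. Local duality \cite[11.2.6]{BS} gives $K^i(M)\cong\operatorname{Ext}_V^{\dim V-i}(\widehat M,V)$. The preimage of $\fP$ in $V$ has height $\dim V-\dim(\R/\fP)$. Localizing there and applying local duality again gives the isomorphism. The rest follows because $H/\fP H$ is the Matlis dual of the socle of $K^i(M)_\fP$.
\end{proof}

\begin{lemma}\label{L:top}
Let $\p\in\Spec R$ and $\fP\in\Assh(\R/\p\R)$. Put $B=\R_\fP$, $K=K^i(M)$ and $A=H^i(M;\p)$.
\begin{enumerate}[\rm (i)]
\item $\Att_{R_\p}A=\{(\fQ\cap R)R_\p\mid\fQ\in\Ass K,\ \fQ\subseteq\fP\}$.
\item $\p R_\p\in\Att_{R_\p}A$ if and only if $\fP\in\Ass K$.
\item $\Ann_{R_\p}A=(\Ann K)B\cap R_\p$. In particular, $A\neq 0$ if and only if $\fP\in\Supp K$.
\item $\Ann_B(K/\p^NK)_\fP=\big(\Ann_{R_\p}(0:_A\p^N)\big)B$ for every $N\ge1$.
\end{enumerate}
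\end{lemma}

\begin{proof}
The map $R_\p\to B$ is flat and local, the ideal $\p B$ is $\fP B$-primary, and $\dim(\R/\fP)=\dim(R/\p)$. So flat base change \cite[4.3.2]{BS} and Lemma \ref{L:dual} give
$$A\otimes_{R_\p}B\cong D_B(K_\fP).$$
For a flat local map with zero-dimensional closed fiber, the attached primes of an Artinian module are the contractions of those of its base change \cite[Lemma 2.3]{NQ}. Together with Lemma \ref{L:att}(ii) this proves (i). Statement (ii) follows since $\fP$ is minimal over $\p\R$, and (iii) follows from faithful flatness. Finally,
$$(0:_A\p^N)\otimes_{R_\p}B\cong D_B\big((K/\p^NK)_\fP\big).$$
The $R_\p$-module $0:_A\p^N$ has finite length, so its annihilator commutes with flat base change. This gives (iv).
\end{proof}

Statement (i) contains the weak shifted localization principle \cite[11.3.8]{BS}: the inclusion $\subseteq$ in \eqref{1} holds over every Noetherian local ring.

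\begin{lemma}\label{L:ss}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism of Noetherian local rings. There is a spectral sequence of $S$-modules
$$E_2^{a,b}=H^a_\n\big(H^b_\m(M)\otimes_RS\big)\ \Longrightarrow\ H^{a+b}_\n(M\otimes_RS).$$
If $H^a_\n(S/\m S)=0$, then $H^a_\n(L\otimes_RS)=0$ for every $\m$-torsion $R$-module $L$.
\end{lemma}

\begin{proof}
Take the Grothendieck spectral sequence of $\Gamma_\n=\Gamma_\n\circ\Gamma_{\m S}$ and apply flat base change. The second statement holds for $L$ of finite length by induction on the length, and in general by passing to direct limits.
\end{proof}

For $\fP\in\Spec\R$ lying over $\p$, set $F_\fP=\R_\fP/\p\R_\fP$. These are the local rings of the formal fiber at $\p$. Part (ii) of the next lemma is known; it follows, for instance, from \cite[Theorem 1.1(a)]{Ch}.

\begin{lemma}\label{L:e}
Let $\p\in\Spec R$.
\begin{enumerate}[\rm (i)]
\item $\fa_j(R/\p)=\p$ if and only if $H^{j-\dim(\R/\fP)}_{\fP \R_\fP}(F_\fP)\ne0$ for some $\fP$ over $\p$. Therefore
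$$e(\p)=\min\{\depth F_\fP+\dim(\R/\fP)\mid\fP\cap R=\p\}.$$
\item The prime $\p$ is not defective if and only if $\R/\p\R$ is equidimensional and the formal fiber at $\p$ is Cohen-Macaulay. In that case $R/\p$ is unmixed.
\item If some $\fP\in\Supp K^i(M)$ lies over $\p$, then $\p\in\Supp_RM$ and $\depth M_\p+e(\p)\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We always have $\fa_j(R/\p)\supseteq\p$. By Lemma \ref{L:att}(i), equality holds if and only if some member of $\Supp K^j(R/\p)$ lies over $\p$. Now apply Lemma \ref{L:dual}.

(ii) For every $\fP$ over $\p$ we have
$$\depth F_\fP+\dim(\R/\fP)\le\dim F_\fP+\dim(\R/\fP)\le\dim(R/\p).$$
By (i), $\p$ is not defective if and only if both are equalities for all such $\fP$. For the first inequality this means that the fiber is Cohen-Macaulay. For the second it means that $\R/\p\R$ is equidimensional, since this ring is catenary and its minimal primes lie over $\p$. If $\fP\in\Ass(\R/\p\R)$, then $\depth F_\fP=0$, and the equalities give $\dim(\R/\fP)=\dim(R/\p)$.

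(iii) By Lemma \ref{L:dual}, $\widehat M_\fP\neq0$ and $\depth\widehat M_\fP+\dim(\R/\fP)\le i$. Combine this with (i) and the formula
\begin{equation}\label{7}
\depth\widehat M_\fP=\depth M_\p+\depth F_\fP
\end{equation}
of \cite[Theorem 23.3]{Mat}.
\end{proof}

\section{Main results}

The proofs turn on the following condition on $M$ and $i$:
\begin{equation}\tag{$*$}\label{star}
\dim(\R/\fP)=\dim\big(R/(\fP\cap R)\big)\quad\text{for all }\fP\in\Ass K^i(M).
\end{equation}
Our key lemma, valid over any $R$, shows that only a defective prime can cause \eqref{star} to fail, and it restricts the degrees in which this can happen.

\begin{lemma}\label{L:key}
Let $\fP\in\Ass K^i(M)$ and $\p=\fP\cap R$. If $\dim(\R/\fP)<\dim(R/\p)$, then there is an integer $j<\dim(R/\p)$ such that
$$\fa_j(R/\p)=\p\qquad\text{and}\qquad H^{i-j}_{\p R_\p}(M_\p)\ne0.$$
\end{lemma}

\begin{proof}
Put $B=\R_\fP$, $t=\dim(R/\p)$, $u=\dim(\R/\fP)$ and $f=\dim F_\fP$, so that $f\le t-u$. By Lemma \ref{L:dual}, the module $H=H^{i-u}_{\fP B}(\widehat M_\fP)$ satisfies $H\neq\fP H$. Consider the spectral sequence of Lemma \ref{L:ss} for $R_\p\to B$,
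$$E_2^{a,b}=H^a_{\fP B}\big(H^b_{\p R_\p}(M_\p)\otimes_{R_\p}B\big)\ \Longrightarrow\ H^{a+b}_{\fP B}(\widehat M_\fP).$$

Suppose that no $j$ as in the statement exists. Let $E_2^{a,b}\ne0$ with $a+b=i-u$; there is such a term because $H\ne0$. Then $H^{i-(a+u)}_{\p R_\p}(M_\p)\ne0$. Also $H^a_{\fP B}(F_\fP)\ne0$ by Lemma \ref{L:ss}, so $a\le f$, and $\fa_{a+u}(R/\p)=\p$ by Lemma \ref{L:e}(i). Our assumption forces $a+u\ge t$. Hence $a=f=t-u>0$ and $b=i-t$.

Thus $E_2^{f,i-t}$ is the only nonzero term of total degree $i-u$. All differentials leaving it vanish, since the columns $a>f$ are zero. So $H$ is a quotient of $H^f_{\fP B}(X)$, where $X=H^{i-t}_{\p R_\p}(M_\p)\otimes_{R_\p}B$.

As $f>0$, we can choose $x\in\fP B$ with $\dim(F_\fP/xF_\fP)=f-1$. The module $X$ is supported in $\Var(\p B)$. Grothendieck's vanishing theorem therefore gives $H^{f+1}_{\fP B}(0:_Xx)=0$ and $H^f_{\fP B}(X/xX)=0$. It follows that $x$ acts surjectively on $H^f_{\fP B}(X)$. Then $H=xH$, contradicting $H\ne\fP H$.
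\end{proof}

Next we deduce the four relations from \eqref{star}. For the annihilators, the point is that $\Ann K^i(M)$ has a primary decomposition whose components come from primary ideals of $R$.

\begin{lemma}\label{L:suff}
Assume that \eqref{star} holds for $M$ and $i$.
\begin{enumerate}[\rm (i)]
\item If $R/\q$ is catenary for all $\q\in\Att_RH^i_\m(M)$, then \eqref{1} and \eqref{3} hold.
\item If $R/\q$ is unmixed for all $\q\in\Att_RH^i_\m(M)$, then \eqref{1}--\eqref{4} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=K^i(M)$ and $\Sigma=\Att_RH^i_\m(M)$. Empty intersections of ideals are understood to be the unit ideal. Choose a minimal primary decomposition $0=\bigcap_{\fQ\in\Ass K}K(\fQ)$ in $K$, and $N\geq1$ such that $\fQ^NK\subseteq K(\fQ)$ for all $\fQ$. For $\fQ\in\Ass K$ lying over $\q$, define
$$J_\fQ=\R\cap\Ann_{\R_\fQ}(K/\q^NK)_\fQ,\qquad I_\q=R\cap\Ann_{R_\q}\big(0:_{H^i(M;\q)}\q^N\big).$$
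The ideal $I_\q$ does not depend on the choice of $\fQ$ over $\q$. By \eqref{star} we have $\fQ\in\Assh(\R/\q\R)$. So $(K/\q^NK)_\fQ$ is nonzero of finite length, and $J_\fQ$ is $\fQ$-primary. Lemma \ref{L:top}(iv) and the faithful flatness of $R_\q\to\R_\fQ$ give
$$J_\fQ=\R\cap I_\q\R_\fQ,\qquad J_\fQ\cap R=I_\q.$$
In particular $I_\q$ is $\q$-primary. The kernel of $K\to(K/\q^NK)_\fQ$ lies in $K(\fQ)$, so $J_\fQ K\subseteq K(\fQ)$. Since also $\Ann K\subseteq J_\fQ$, we obtain
\begin{equation}\label{8}
\Ann K=\bigcap_{\fQ\in\Ass K}J_\fQ,\qquad \fa_i(M)=\bigcap_{\q\in\Sigma}I_\q.
\end{equation}

(i) Let $\p\in\Spec R$. In \eqref{1} only the inclusion $\supseteq$ needs proof, so let $\q\in\Sigma$ with $\q\subseteq\p$. Some $\fQ\in\Ass K$ lies over $\q$. By \eqref{star} and Lemma \ref{L:top}(ii), $\q R_\q$ is attached to $H^{i-\dim(R/\q)}_{\q R_\q}(M_\q)$. The weak shifted localization principle over $R_\p$ shows that $\q R_\p$ is attached to
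$$H^{i-\dim(R/\q)+\dim(R_\p/\q R_\p)}_{\p R_\p}(M_\p).$$
This module is $H^i(M;\p)$, because $R/\q$ is a catenary local domain. So \eqref{1} holds.

Now choose $\fP\in\Assh(\R/\p\R)$. By Lemma \ref{L:top}(iii) and \eqref{8},
$$\Ann_{R_\p}H^i(M;\p)=\bigcap_{\fQ\in\Ass K,\ \fQ\subseteq\fP}\big(J_\fQ\R_\fP\cap R_\p\big)=\bigcap_{\fQ\in\Ass K,\ \fQ\subseteq\fP}I_{\fQ\cap R}R_\p.$$
By \eqref{1} and Lemma \ref{L:top}(i), the primes $\fQ\cap R$ occurring here are exactly the $\q\in\Sigma$ contained in $\p$. So the last intersection equals $\fa_i(M)R_\p$ by \eqref{8}. This proves \eqref{3}.

(ii) Relations \eqref{1} and \eqref{3} follow from (i). The inclusion $\subseteq$ in \eqref{2} follows from \eqref{star}. For $\q\in\Sigma$ we have seen that $\q R_\q\in\Att_{R_\q}H^i(M;\q)$. By Lemma \ref{L:top}(ii), $\Ass K$ then contains $\Assh(\R/\q\R)=\Ass(\R/\q\R)$. This proves \eqref{2}.

Since $I_\q$ is $\q$-primary, \eqref{6} gives $\Ass(\R/I_\q\R)=\Ass(\R/\q\R)$. Hence
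$$I_\q\R=\bigcap_{\fQ\in\Ass(\R/\q\R)}\big(\R\cap I_\q\R_\fQ\big)=\bigcap_{\fQ\in\Ass(\R/\q\R)}J_\fQ.$$
From \eqref{2}, \eqref{8} and flatness we conclude that $\Ann K=\bigcap_{\q\in\Sigma}I_\q\R=\fa_i(M)\R$.
\end{proof}

The next two lemmas serve the converse implications.

\begin{lemma}\label{L:nec}
If one of \eqref{1}--\eqref{4} holds for $M$ and $i$, then every $\p\in\Att_RH^i_\m(M)$ satisfies $H^i(M;\p)\ne0$, and hence $\depth M_\p+\dim(R/\p)\le i$.
\end{lemma}

\begin{proof}
This is immediate for \eqref{1}, and for \eqref{3} since $\fa_i(M)\subseteq\p$. Either of \eqref{2} and \eqref{4} implies $\Assh(\R/\p\R)\subseteq\Supp K^i(M)$, and then Lemma \ref{L:top}(iii) applies.
\end{proof}

\begin{lemma}\label{L:fail}
Let $\Delta$ be the set of defective primes in $\Supp_RM$, and put $\lambda(\q)=\depth M_\q+e(\q)$ for $\q\in\Supp_RM$. Let $\p\in\Delta$ be such that $\lambda(\q)>\lambda(\p)$ for every $\q\in\Delta$ with $\q\subsetneq\p$. Then
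$$\p\in\Att_RH^{\lambda(\p)}_\m(M)\qquad\text{and}\qquad\lambda(\p)<\depth M_\p+\dim(R/\p)\le d.$$
In particular, every minimal element of $\Delta$ belongs to $\bigcup_{i<d}\Att_RH^i_\m(M)$.
\end{lemma}

\begin{proof}
The inequalities are clear since $\p$ is defective. Put $i=\lambda(\p)$. By Lemma \ref{L:e}(i) and \eqref{7}, there is a prime $\fP$ over $\p$ with $\depth\widehat M_\fP+\dim(\R/\fP)=i$. By Lemma \ref{L:dual}, $\fP\in\Supp K^i(M)$. Choose $\fQ\in\Ass K^i(M)$ with $\fQ\subseteq\fP$, and put $\q=\fQ\cap R$. Then $\q\subseteq\p$ and $\q\in\Att_RH^i_\m(M)$.

We have $\depth M_\p\le\depth M_\q+\dim(R_\p/\q R_\p)$ by \cite[9.3.2]{BS}. With Lemma \ref{L:e}(iii) this gives
$$\depth M_\q+e(\q)\le i<\depth M_\p+\dim(R/\p)\le\depth M_\q+\dim(R/\q).$$
So $\q\in\Delta$ and $\lambda(\q)\le\lambda(\p)$. The hypothesis forces $\q=\p$.
\end{proof}

Our last lemma treats flat extensions of complete rings. The isomorphism \eqref{10} in its proof is due to Brodmann and Sharp \cite{BS1}. Attached primes along the particular maps $R_\p\to\R_\fP$ were studied in \cite{NTA}.

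\begin{lemma}\label{L:flat}
Let $(R,\m)\to(S,\n)$ be a flat local homomorphism of complete Noetherian local rings such that $S/\m S$ is Cohen-Macaulay of dimension $r$. Then, for every integer $i$,
\begin{equation}\label{9}
\begin{aligned}
\Att_SH^{i+r}_\n(M\otimes_RS)&=\bigcup_{\p\in\Att_RH^i_\m(M)}\Ass_S(S/\p S),\\
\Ann_SH^{i+r}_\n(M\otimes_RS)&=\fa_i(M)S.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For an $\m$-torsion $R$-module $L$, put $T(L)=H^r_\n(L\otimes_RS)$. By Lemma \ref{L:ss}, the functor $T$ is exact and
\begin{equation}\label{10}
H^{i+r}_\n(M\otimes_RS)\cong T(H^i_\m(M)).
\end{equation}

If $L\neq0$ has finite length, then $Y=L\otimes_RS$ is a Cohen-Macaulay $S$-module of dimension $r$. For a system of parameters $y_1,\dots,y_r$ of $Y$, the module $T(L)$ is the directed union of the modules $Y/(y_1^N,\dots,y_r^N)Y$. Hence $\Ann_ST(L)=\Ann_SY=(\Ann_RL)S$. Now put $\fb_N=\Ann_R(0:_{H^i_\m(M)}\m^N)$. As $T$ is exact and commutes with direct limits, the annihilator of \eqref{10} is $\bigcap_N\fb_NS$. The ideals $\fb_N$ decrease and have intersection $\fa_i(M)$. Since $R$ is complete, Chevalley's theorem shows that each ideal $\fa_i(M)+\m^c$ contains some $\fb_N$. By Krull's intersection theorem, $\bigcap_N\fb_NS=\fa_i(M)S$. This is the second formula.

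The functor $D_S\circ T\circ D_R$ from finitely generated $R$-modules to $S$-modules is covariant, $R$-linear and exact. So it is isomorphic to $-\otimes_RC$, where $C$ is its value at $R$, and $C$ is flat over $R$. By \eqref{10}, the Matlis dual of $H^{i+r}_\n(M\otimes_RS)$ is $K^i(M)\otimes_RC$. Thus \eqref{6} gives
$$\Att_SH^{i+r}_\n(M\otimes_RS)=\bigcup_{\p\in\Att_RH^i_\m(M)}\Ass_S(C/\p C).$$
Applying this to $R/\p$ in degree $t=\dim(R/\p)$, we get $\Ass_S(C/\p C)=\Assh(S/\p S)$ by Lemma \ref{L:att}(iii).

It remains to show that every $\fP\in\Ass_S(S/\p S)$ has $\dim(S/\fP)=t+r$. Write $\dim(S/\fP)=j+r$ with $j\le t$. Then $\fP$ is attached to $H^{j+r}_\n(S/\p S)$, so it contains $\fa_j(R/\p)S$. Hence $\p=\fP\cap R$ contains $\fa_j(R/\p)$. As $R$ is complete, Lemma \ref{L:dual} gives $t\le j$.
\end{proof}

We can now prove Theorem \ref{T:intro}, with one more equivalent condition.

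\begin{theorem}\label{T:main}
Fix $M$ and an integer $n\ge0$. The conditions below are equivalent.
\begin{enumerate}[\rm (i)]
\item $n<s(M)$.
\item Relation \eqref{1} holds for all $i\le n$.
\item Relation \eqref{2} holds for all $i\le n$.
\item Relation \eqref{3} holds for all $i\le n$.
\item Relation \eqref{4} holds for all $i\le n$.
\item $\depth M_\p+\dim(R/\p)\le i$ for all $i\le n$ and all $\p\in\Att_RH^i_\m(M)$.
\item The formulas \eqref{9} hold for all $i\le n$ and every flat local homomorphism from $R$ to a Noetherian local ring $(S,\n)$ with Cohen-Macaulay closed fiber, where $r=\dim(S/\m S)$.
\end{enumerate}
If $R/\Ann_RM$ is universally catenary with Cohen-Macaulay formal fibers, then $s(M)=\infty$. Otherwise $1\le s(M)\le d-1$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii), (iii), (iv), (v). Let $i\le n$, $\fP\in\Ass K^i(M)$ and $\p=\fP\cap R$. Lemma \ref{L:e}(iii) gives $\depth M_\p+e(\p)\le i<s(M)$, so $\p$ is not defective. Hence $R/\p$ is unmixed by Lemma \ref{L:e}(ii), and $\dim(\R/\fP)=\dim(R/\p)$ by Lemma \ref{L:key}. Every member of $\Att_RH^i_\m(M)$ arises as such a $\p$, so Lemma \ref{L:suff}(ii) applies.

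Each of (ii), (iii), (iv), (v) implies (vi) by Lemma \ref{L:nec}.

(vi) $\Rightarrow$ (i). Suppose that $s=s(M)\le n$. In the notation of Lemma \ref{L:fail}, choose $\p$ minimal in the set $\{\q\in\Delta\mid\lambda(\q)=s\}$. Since $s$ is the least value of $\lambda$ on $\Delta$, that lemma applies to $\p$. So $\p\in\Att_RH^s_\m(M)$ and $\depth M_\p+\dim(R/\p)>s$, contrary to (vi).

(i) $\Rightarrow$ (vii). Let $i\le n$; we already know \eqref{2} and \eqref{4} in degree $i$. The map $\R\to\widehat S$ is flat and local, and its closed fiber is the completion of $S/\m S$. Put $H=H^{i+r}_\n(M\otimes_RS)\cong H^{i+r}_{\n\widehat S}(\widehat M\otimes_{\R}\widehat S)$. By Lemma \ref{L:flat} and \eqref{4}, $\Ann_{\widehat S}H=\fa_i(M)\widehat S$. By Lemma \ref{L:flat}, \eqref{2} and \eqref{6},
$$\Att_{\widehat S}H=\bigcup_{\p\in\Att_RH^i_\m(M)}\ \bigcup_{\fP\in\Ass(\R/\p\R)}\Ass(\widehat S/\fP\widehat S)=\bigcup_{\p\in\Att_RH^i_\m(M)}\Ass(\widehat S/\p\widehat S).$$
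Contracting both equalities to $S$ gives \eqref{9}.

(vii) $\Rightarrow$ (iii). Take $S=\R$.

Finally, by Ratliff's theorem \cite[Theorems 31.6, 31.7]{Mat}, $R/\Ann_RM$ is universally catenary if and only if $\R/\p\R$ is equidimensional for all $\p\in\Supp_RM$. By Lemma \ref{L:e}(ii), it is therefore universally catenary with Cohen-Macaulay formal fibers if and only if $\Delta=\emptyset$, that is, $s(M)=\infty$. If $\p\in\Delta$, then $\p\ne\m$, so $e(\p)\ge1$. Hence $1\le\lambda(\p)<\depth M_\p+\dim(R/\p)\le d$.
\end{proof}

\begin{corollary}\label{C}
If $R$ is a quotient of a Cohen-Macaulay local ring, then \eqref{1}--\eqref{4} hold for all $M$ and all $i$. Conversely, if one of these relations holds for $M=R$ in all degrees $1\le i\le\dim R-1$, then $R$ is a quotient of a Cohen-Macaulay local ring.
\end{corollary}

\begin{proof}
A quotient of a Cohen-Macaulay local ring is universally catenary with Cohen-Macaulay formal fibers, so $s(M)=\infty$ for all $M$. For the converse, the relations always hold in degree $0$, since $s(R)\ge1$. The hypothesis thus gives $s(R)>\dim R-1$, whence $s(R)=\infty$. Now apply \cite[Corollary 1.2]{Kaw}.
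\end{proof}

\begin{remark}\label{R}
The proof of Lemma \ref{L:nec} works under any of the following weaker hypotheses: the inclusion $\supseteq$ in \eqref{2}; relation \eqref{3} or \eqref{4} up to radical; or relation \eqref{5}, which follows from \eqref{3}. So each of them, required for all $i\le n$, is also equivalent to $n<s(M)$. In particular, \eqref{5} for all $i<d$ implies that $R/\Ann_RM$ is universally catenary with Cohen-Macaulay formal fibers.
\end{remark}

When degrees are counted from the top, localization and completion no longer behave alike. For $k\ge0$, consider the condition
$$({\rm F}_k)\qquad \fa_j(R/\p)\ne\p\ \text{ whenever }\p\in\Spec R\text{ and }\dim(R/\p)-k\le j<\dim(R/\p).$$
It is vacuous for $k=0$. In that case the next theorem is \cite[Theorems 1.1, 1.2]{HN} for annihilators, and the last paragraph of the proof follows the argument given there; for \eqref{1} in the top degree see \cite{An}. For $k\geq\dim R$ it again contains the theorem of Nhan and Quy.

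\begin{theorem}\label{T:top}
Let $k\ge0$. Say that a relation holds in the top $k+1$ degrees if it holds for every nonzero finitely generated $R$-module $M$ and every $i\ge\dim M-k$.
\begin{enumerate}[\rm (i)]
\item Each of \eqref{1} and \eqref{3} holds in the top $k+1$ degrees if and only if $R$ is catenary and satisfies $({\rm F}_k)$.
\item Each of \eqref{2} and \eqref{4} holds in the top $k+1$ degrees if and only if $R/\p$ is unmixed for all $\p\in\Spec R$ and $R$ satisfies $({\rm F}_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $({\rm F}_k)$ and let $i\ge d-k$. If \eqref{star} fails, Lemma \ref{L:key} provides $\p$ and $j<\dim(R/\p)$ with $\fa_j(R/\p)=\p$ and $i-j\le\dim M_\p\le d-\dim(R/\p)$. Then $j\ge\dim(R/\p)-k$, contrary to $({\rm F}_k)$. So \eqref{star} holds, and both ``if'' statements follow from Lemma \ref{L:suff}.

Conversely, assume that one of the four relations holds in the top $k+1$ degrees. If $j\ge\dim(R/\p)-k$ and $\fa_j(R/\p)=\p$, then $\p\in\Att_RH^j_\m(R/\p)$, and Lemma \ref{L:nec} gives $\dim(R/\p)\le j$. This proves $({\rm F}_k)$.

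Let $\q\in\Spec R$ and $t=\dim(R/\q)$. Then $\Att_RH^t_\m(R/\q)=\{\q\}$ and $\fa_t(R/\q)=\q$. Either of \eqref{1} and \eqref{3} gives $H^t(R/\q;\p)\ne0$ for all $\p\supseteq\q$. Hence $\dim(R_\p/\q R_\p)=\dim(R/\q)-\dim(R/\p)$ for all $\q\subseteq\p$, and $R$ is catenary. Either of \eqref{2} and \eqref{4} gives
$$\Ass(\R/\q\R)\subseteq\Ass K^t(R/\q)=\Assh(\R/\q\R);$$
in the case of \eqref{4}, this is because $\R/\q\R$ embeds in a finite direct sum of copies of $K^t(R/\q)$. So $R/\q$ is unmixed.
\end{proof}

\begin{example}\label{E}
Let $1\le s<d$, and put
$$T=\mathbb Q[[x_1,\dots,x_d,z]]/(z^2,zx_{s+1},\dots,zx_d),\qquad\fP=(z,x_{s+1},\dots,x_d)T.$$
Then $\Ass T=\{zT,\fP\}$, and $\fP$ is a nonmaximal prime containing $zT$. By Charters and Loepp \cite[Lemma 2.8]{CL}, there is a Noetherian local domain $R$ with $\R\cong T$ whose generic formal fiber consists of the primes contained in $\fP$, and whose formal fiber rings at nonzero primes are fields. By Lemma \ref{L:e}(ii), no nonzero prime of $R$ is defective.

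As a module over $V=\mathbb Q[[x_1,\dots,x_d]]$ we have $T\cong V\oplus V/(x_{s+1},\dots,x_d)$. So $H^i_\m(R)=0$ for $i\ne s,d$. Since $\fP\in\Att_TH^s_\m(R)$ and $\fP\cap R=0$, we get $\fa_s(R)=0$ and $e(0)=s$. Thus $s(M)=s$ for every faithful $M$, and $s(M)=\infty$ for every other $M$.

Consequently \eqref{1}--\eqref{4} hold for all modules in all degrees below $s$, and all four fail for $M=R$ in degree $s$. So no degree in the range $1\le i\le\dim R-1$ can be dropped from Corollary \ref{C}: for $s<i<d$ the relations hold again for $M=R$, because $K^i(R)=0$. Finally, $R$ is catenary, as $T$ is equidimensional, but it is not unmixed. By Theorem \ref{T:top} and its proof, \eqref{1} and \eqref{3} hold for $M=R$ in degree $d$, while \eqref{2} and \eqref{4} fail. Hence the range $i\le n$ in Theorem \ref{T:main} cannot be replaced by a single degree.
\end{example}

\end{document}
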